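\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{Persistence of spin edge currents \\ by counting edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Th}{\widehat{{\cal T}}}
\newcommand{\Mh}{\widehat{{\cal M}}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\SCh}{{\rm SCh}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\je}{j^{\rm e}}
\newcommand{\head}[1]{\vspace{.25cm}\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\vspace{.25cm}}

\begin{document}

\maketitle

\begin{abstract}
Schulz-Baldes proved that, in a disordered two-dimensional insulator with almost conserved spin, the spin edge current equals a weighted sum of spin Chern numbers up to an error of the size of the spin non-conserving terms. A short proof is given here. The number of edge states per unit length in a bulk gap is at most the number of orbitals per unit length affected by the cut, and this reduces the theorem to an estimate in operator norm. Two derivatives of the energy density suffice instead of six, and the constant is explicit.
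\end{abstract}

\section{Summary and discussion}

If the spin component $s^z$ is conserved, a quantum spin Hall system is a direct sum of quantum Hall systems. Each summand carries an edge current given by its Chern number \cite{KRS,EG}, so the spin edge current is quantized. Rashba and Zeeman couplings, as in the model of Kane and Mele \cite{KM}, destroy the conservation law. The spin Chern numbers survive such perturbations \cite{Pro}, and Schulz-Baldes \cite{SB} showed that the current survives as well:

\head{Theorem} {\it In a gapped, disordered lattice model which almost conserves $s^z$, the spin edge current differs from the spin-weighted sum of the spin Chern numbers by at most a constant times $\|[s^z,H]\|$. Hence it is non-zero if that sum is non-zero and the commutator is small enough.}

\vspace{.25cm}

The precise statement is in Section~\ref{sec-edge}. The difficulty is that the perturbation extends over the whole half-plane, while the trace defining the current sums over all distances from the edge. In \cite{SB} this is overcome by showing that everything decays away from the edge. That proof writes the density matrix by the Helffer-Sj\"ostrand formula, inserts a geometric resolvent identity, expands the resolvents in the perturbation, and sums the matrix elements of each resulting term with Combes-Thomas estimates.

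The comparison made here needs no information on where the edge states are. It is enough to know how many there are. No state with energy in the bulk gap can vanish on the first $\rho$ rows of the lattice, where $\rho$ is the hopping range. With $L$ orbitals per site, there are therefore at most $L\rho$ such states per unit length. The difference of two edge currents is then the trace of an operator of rank at most $2L\rho$ per unit length, and it only remains to bound the norm of this operator.

The counting argument is the classical proof that a perturbation of rank $k$ creates at most $k$ eigenvalues in a gap \cite[Chapter~9]{BS}, with dimension replaced by dimension per unit length. The finite rank of the cut is used for periodic models in \cite{ASV}, and semifinite von Neumann algebras of half-space operators are developed in \cite{SS}. The norm bound is a standard fact on operator Lipschitz functions \cite{AP}. The contribution of this note is to combine them into a proof of the theorem. We know of no earlier proof other than that of \cite{SB}. Related works treat other quantities: an exactly quantized current of a modified observable \cite{Pro2}, the bulk spin conductivity \cite{MPT,FM}, and an interface identity including the spin torque \cite{QZ}.

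The proof in Section~\ref{sec-proof} starts from the same known fact as \cite{SB}, the quantization of the charge edge current \cite{KRS,EG}. A reader who accepts this fact can stop there. An addendum gives a short proof of it, so that no part of the work is left to a citation.

\section{Model and hypotheses}
\label{sec-model}

The Hilbert space is $\ell^2(\ZM^2)\otimes\CM^L$. The fiber $\CM^L$ contains a factor $\CM^r$, $r=2s+1$, on which $s^z$ acts with the half-odd-integer eigenvalues $-s,\ldots,s$. Disorder is described by a compact space $\Omega$ with an action $T$ of $\ZM^2$ and an invariant ergodic probability $\PP$, whose expectation is written $\EE$. A bounded measurable family $A=(A_\omega)_{\omega\in\Omega}$ is {\it covariant} if $A_{T_a\omega}=U_aA_\omega U_a^*$ for the magnetic translations $U_a$, $a\in\ZM^2$. Identities, norms and spectra are understood almost surely. A {\it Hamiltonian of range} $\rho\in\{1,2,\ldots\}$ is a self-adjoint covariant family whose $L\times L$ matrix elements $\langle n|A|m\rangle$ vanish for $|n-m|>\rho$, where $|n|=\max\{|n_1|,|n_2|\}$. Fix such a Hamiltonian $H$.

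\head{Gap hypothesis:} {\it The spectrum of $H$ has a gap. The origin of energy is chosen such that this gap is $(-d,d)$.}

\head{Approximate spin conservation:} {\it The number $\kappa=\|[s^z,H]\|$ is small compared with the gap. For definiteness, $\kappa\leq d/8$.}

\vspace{.25cm}

Both hold for the Kane-Mele model when disorder, Rashba term and Zeeman term are weak compared with the intrinsic spin-orbit coupling \cite{KM,SB}. Split $H$ into its block diagonal part with respect to $s^z$ and the rest:
$$
H_0\;=\;\int_{-\pi}^{\pi}\frac{dt}{2\pi}\;e^{\imath ts^z}He^{-\imath ts^z}\;,
\qquad
H_1\;=\;H-H_0\;,
\qquad
H(\lambda)\;=\;H_0+\lambda H_1\;,
$$
where $\lambda\in[0,1]$. For $s=\frac12$ this is the homotopy of \cite{SB}, if the spin in the formula given there is normalized to have square $1$. For higher spin the average ensures $[H_0,s^z]=0$. Each $H(\lambda)$ has range $\rho$, and since $\|e^{\imath ts^z}He^{-\imath ts^z}-H\|\leq|t|\kappa$,
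\begin{equation}
\label{eq-H1}
\|H(\lambda)\|\;\leq\;\|H\|\;,
\qquad
\|H_1\|\;\leq\;2\kappa\;\leq\;d/4\;.
\end{equation}
Thus $0$ lies in a gap $\Delta(\lambda)$ of $H(\lambda)$ whose endpoints are within $d/4$ of $\pm d$. Let $P(\lambda)$ be the spectral projection of $H(\lambda)$ below this gap.

\section{Spin Chern numbers}
\label{sec-chern}

This section recalls Prodan's construction \cite{Pro}. Let $X_1,X_2$ be the position operators, $\nabla_jA=\imath[A,X_j]$, and $\Tt(A)=\EE\,\Tr_L\langle0|A|0\rangle$. The Chern number of a smooth covariant projection $P$ is
$$
\Ch(P)\;=\;2\pi\imath\;\Tt\bigl(P\,[[X_1,P],[X_2,P]]\bigr)\;=\;-2\pi\imath\;\Tt\bigl(P\,[\nabla_1P,\nabla_2P]\bigr)\;.
$$
With this prefactor it is an integer \cite{BES}. It is constant along smooth paths. Indeed, partial integration shows that the derivative of $\Tt(P[\nabla_1P,\nabla_2P])$ is $3\,\Tt(\dot P[\nabla_1P,\nabla_2P])$, and this vanishes because each derivative of $P$ is off-diagonal with respect to $P$.

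For $P=P(\lambda)$, the off-diagonal block of the spin satisfies
$$
(1-P)s^zP\;=\;\int_0^\infty dt\;e^{-tH(\lambda)}(1-P)\,[H(\lambda),s^z]\,P\,e^{tH(\lambda)}\;,
$$
so its norm is at most $2\kappa/(3d)\leq\frac1{12}$. The spectrum of $Ps^zP$ on the range of $P$ therefore lies within $\frac1{12}$ of $\{-s,\ldots,s\}$. Let $P_l(\lambda)$ be the Riesz projection of $Ps^zP$ for the circle of radius $\frac14$ around $l$. The map $(\lambda,k)\mapsto e^{-\imath k\cdot X}H(\lambda)e^{\imath k\cdot X}$ is smooth in norm, and this property passes through the Riesz integrals to $P(\lambda)$ and $P_l(\lambda)$. Hence the spin Chern numbers
$$
\SCh_l\;=\;\Ch(P_l(\lambda))\;,\qquad l=-s,\ldots,s\;,
$$
are defined and do not depend on $\lambda$. At $\lambda=1$ they are the spin Chern numbers of the Fermi projection of $H$. At $\lambda=0$ they are the Chern numbers of the Fermi projections of the blocks $s^z=l$ of $H_0$.

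\section{Spin edge currents}
\label{sec-edge}

Let $\Pi$ be the restriction to the half-plane $\ZM\times\NM$, with $\NM=\{0,1,\ldots\}$, and write $\widehat A=\Pi A\Pi^*$. The bounded measurable families on the half-plane which are covariant under translations along the edge form a von Neumann algebra $\Mh$. The trace per unit length
$$
\Th(A)\;=\;\EE\,\sum_{n_2\geq0}\Tr_L\,\langle0,n_2|A|0,n_2\rangle
$$
satisfies $\Th(V^*V)=\Th(VV^*)$ by covariance and Tonelli's theorem, and it is faithful, normal and semifinite. Two textbook properties of such traces will be used \cite[Chapter~V]{Tak}. If $Q,Q'\in\Mh$ are projections of finite trace and $A\in\Mh$, then $AQ$ is traceclass and
\begin{equation}
\label{eq-trace}
|\Th(AQ)|\;\leq\;\|A\|\,\Th(Q)\;,
\qquad
\Th(Q\vee Q')\;\leq\;\Th(Q)+\Th(Q')\;.
\end{equation}
Here $Q\vee Q'$ projects onto the closed span of the two ranges.

For a Hamiltonian $K$ and a function $g$ vanishing outside a gap of $K$, the spin current operator and the spin edge current are
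$$
J(K)\;=\;\tfrac12\bigl(s^z\,\nabla_1\Kh+\nabla_1\Kh\,s^z\bigr)\;,
\qquad
j(g,K)\;=\;2\pi\;\Th\bigl(J(K)\,g(\Kh)\bigr)\;.
$$
Set $\je(g,\lambda)=j(g,H(\lambda))$. The prefactors of $\Ch$ and $j$ differ from those printed in \cite{SB}. They are chosen such that an integer Chern number equals the charge edge current, sign included (see Section~\ref{sec-add}). Finally, $\|g\|_k=\max_{i\leq k}\sup|g^{(i)}|$ denotes the $C^k$-norm.

\head{Theorem} {\it Assume the {\rm Gap hypothesis} and {\rm Approximate spin conservation}. Let $\lambda\in[0,1]$, and let $g\in C^2(\RM)$ have integral $1$ and vanish outside the gap $\Delta(\lambda)$. Then $g(\widehat H(\lambda))$ is $\Th$-traceclass and
$$
\je(g,\lambda)\;=\;\sum_{l=-s}^s l\;\SCh_l\;+\;\lambda\,R(g,\lambda)\;,
\qquad
|R(g,\lambda)|\;\leq\;C\,\|g\|_2\,\|[s^z,H]\|\;,
$$
where $C=8\pi sL\rho^2\,(1+\sqrt{3d}\,\|H\|)\,(1+2\|H\|/d)$.}

\vspace{.25cm}

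Since $\|g\|_2\leq\|g\|_6$, this contains the theorem of \cite{SB}, which is stated for positive $g\in C^6(\RM)$ with $\|g\|_6$ in the bound.

\section{Proof}
\label{sec-proof}

The case of conserved spin is covered by the following result of \cite{KRS,EG}, which is reproved in Section~\ref{sec-add}.

\head{Proposition} {\it Let $K$ be a Hamiltonian of finite range without spectrum in a bounded open interval $\Delta$, and let $P$ be its spectral projection below $\Delta$. If $g$ is continuous, has integral $1$ and vanishes outside $\Delta$, then $2\pi\,\Th(\nabla_1\Kh\,g(\Kh))=\Ch(P)$.}

\vspace{.25cm}

The passage to non-conserved spin rests on a count of the edge states.

\head{Lemma 1} {\it Let $K$ be a Hamiltonian of range $\rho$ without spectrum in $\Delta=(E-\delta,E+\delta)$. Then the spectral projection $Q$ of $\Kh$ onto $\Delta$ satisfies $\Th(Q)\leq L\rho$.}

\head{Proof.} Let $\chi$ be the projection onto the strip $0\leq n_2<\rho$. If $\chi\psi=0$, then $K\Pi^*\psi$ is supported in the half-plane, so that
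$$
\|(\Kh-E)\psi\|\;=\;\|(K-E)\Pi^*\psi\|\;\geq\;\delta\,\|\psi\|\;.
$$
By the spectral theorem, every non-zero $\psi$ in the range of $Q$ satisfies $\|(\Kh-E)\psi\|<\delta\|\psi\|$. So $\chi$ is injective on the range of $Q$. The partial isometry $V\in\Mh$ in the polar decomposition of $\chi Q$ thus has $V^*V=Q$ and $VV^*\leq\chi$. Hence $\Th(Q)=\Th(VV^*)\leq\Th(\chi)=L\rho$.
\qed

In particular, $g(\Kh)=g(\Kh)Q$ is traceclass for every bounded Borel function $g$ vanishing outside $\Delta$.

\head{Lemma 2} {\it Let $K,K'$ be Hamiltonians of range $\rho$ without spectrum in a bounded open interval $\Delta$, and let $g\in C^2(\RM)$ vanish outside $\Delta$. Then}
$$
|j(g,K)-j(g,K')|\;\leq\;4\pi sL\rho^2\,\bigl(1+|\Delta|^{\frac12}\|K\|\bigr)\,\|g\|_2\,\|K-K'\|\;.
$$

\head{Proof.} Let $Q,Q'$ be the projections of Lemma~1 for $K,K'$. The operator
$$
D\;=\;J(K)\,g(\Kh)-J(K')\,g(\Kh')\;=\;J(K)\bigl(g(\Kh)-g(\Kh')\bigr)+J(K-K')\,g(\Kh')
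$$
satisfies $D=D\,(Q\vee Q')$. By \eqref{eq-trace} and Lemma~1,
\begin{equation}
\label{eq-key}
|j(g,K)-j(g,K')|\;=\;2\pi\,|\Th(D)|\;\leq\;4\pi L\rho\,\|D\|\;.
\end{equation}
It remains to bound $\|D\|$. For $A$ of range $\rho$, the map $t\mapsto e^{-\imath tX_1}Ae^{\imath tX_1}$ is a trigonometric polynomial of degree at most $\rho$. Bernstein's inequality gives $\|\nabla_1A\|\leq\rho\|A\|$, hence $\|J(A)\|\leq s\rho\|A\|$. Next write $g(x)=\int dt\,\gamma(t)e^{\imath tx}$. Duhamel's formula gives $\|e^{\imath t\Kh}-e^{\imath t\Kh'}\|\leq|t|\,\|K-K'\|$, so
$$
\|g(\Kh)-g(\Kh')\|\;\leq\;\|K-K'\|\int dt\,|t\gamma(t)|\;.
$$
By the Cauchy-Schwarz inequality with weight $1+t^2$ and Plancherel's theorem, the last integral is at most $\bigl(\frac12\int(|g'|^2+|g''|^2)\bigr)^{\frac12}\leq|\Delta|^{\frac12}\|g\|_2$. Altogether $\|D\|\leq s\rho\,(1+|\Delta|^{\frac12}\|K\|)\,\|g\|_2\,\|K-K'\|$.
\qed

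\head{Proof of the Theorem.} Let $K=H(\lambda)$, $\Delta=\Delta(\lambda)=(a,b)$ and $\eta=\lambda\|H_1\|\leq d/4$. The gap of $H_0$ may be slightly smaller than $\Delta$, so we compare $K$ with the dilated operator
$$
K'\;=\;(1+2\eta/d)\,H_0\;.
$$
As $\|K-H_0\|=\eta$, there is no spectrum of $H_0$ in $(a+\eta,b-\eta)$. Both endpoints have modulus at least $d/2$, so the dilation moves each of them outward by at least $\eta$. Thus $K'$ has no spectrum in $\Delta$. It commutes with $s^z$, and its blocks have the same Fermi projections as those of $H_0$. The Proposition, applied to each block, gives
$$
j(g,K')\;=\;\sum_{l=-s}^s l\;\SCh_l\;.
$$
By \eqref{eq-H1}, one has $\|K-K'\|\leq2\lambda\kappa\,(1+2\|H\|/d)$, $\|K\|\leq\|H\|$ and $|\Delta|\leq3d$. Lemma~2 now yields the claim.
\qed

Two remarks close this section. First, the particular choice of $H_0$ matters little. For any splitting $H=H_0+H_1$ into Hamiltonians of range $\rho$ with $[H_0,s^z]=0$ and $\|H_1\|\leq d/4$, the same proof bounds the error by a constant times $\lambda\|g\|_2\|H_1\|$. This covers the homotopy which scales down the Rashba and Zeeman couplings.

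Second, for the splitting of Section~\ref{sec-model} the error is of second order, provided $g\in C^3(\RM)$ vanishes outside $\Delta(\lambda)\cap\Delta(0)$. Let $W=e^{2\pi\imath s^z/r}$. The Hamiltonians $K_k=W^kH(\lambda)W^{-k}$, $k=1,\ldots,r$, all have the same current, and their mean is $H_0$. Hence
$$
\je(g,\lambda)-\je(g,0)\;=\;2\pi\,\Th(D)\;,
\qquad
D\;=\;\frac1r\sum_{k=1}^r\Bigl(J(K_k)\,g(\Kh_k)-J(H_0)\,g(\widehat H_0)\Bigr)\;.
$$
As in \eqref{eq-key}, $|\Th(D)|\leq(r+1)L\rho\,\|D\|$. Expand each summand around $H_0$ by iterating Duhamel's formula once. The terms linear in $K_k-H_0$ cancel in the sum. The rest is $\Oo(\|g\|_3\lambda^2\kappa^2)$, because $\int dt\,t^2|\gamma(t)|\leq|\Delta(\lambda)|^{\frac12}\|g\|_3$. A quadratic bound for the bulk spin conductivity of periodic models is proved in \cite{FM}.

\section{Addendum: the charge edge current}
\label{sec-add}

Here the Proposition is proved. The Toeplitz algebra is the one underlying \cite{KRS}, while the independence of $g$ and the use of the polynomial $3x^2-2x^3$ are taken from \cite{EG}. By Lemma~1 and \eqref{eq-trace}, the current is continuous in $g$ for the supremum norm, so one may assume $g\in C_c^\infty(\Delta)$.

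\head{Toeplitz operators.} Call a covariant family $A$ on the plane {\it local} if $\langle n|A|m\rangle$ decays faster than any power of $|n-m|$. Call $B\in\Mh$ an {\it edge operator} if $\langle n|B|m\rangle$ decays faster than any power of $|n-m|+n_2$. Both bounds are meant uniformly in $\omega$. An edge operator is traceclass, as one sees by applying \eqref{eq-trace} to each row $n_2={\rm const}$. For local $A$ and $A'$,
\begin{equation}
\label{eq-toep}
\widehat{AA'}-\widehat A\,\widehat{A'}\;=\;\Pi A\,(1-\Pi^*\Pi)\,A'\Pi^*
\end{equation}
is an edge operator. The sums $u=\widehat A+B$ therefore form an algebra which is stable under $\nabla_1$. By covariance $u$ determines its {\it symbol} $A$, and the symbol map is multiplicative and commutes with $\nabla_1$. Set $\tau(u)=\Th(B)$. If $u,u'$ have symbols $A,A'$, then
\begin{equation}
\label{eq-tau}
\tau(\nabla_1u)\;=\;0\;,
\qquad
\tau([u,u'])\;=\;-\imath\,\Tt\bigl((\nabla_2A)\,A'\bigr)\;.
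\end{equation}
The first identity holds because $\nabla_1B$ has zero diagonal. In the second, edge operators drop out by cyclicity, so let $u=\widehat A$ and $u'=\widehat{A'}$. Put $c_k=\EE\,\Tr_L\langle0|A|k\rangle\langle k|A'|0\rangle$. Exactly $\max\{-k_2,0\}$ values $n_2\geq0$ satisfy $n_2+k_2<0$. By covariance, the trace of \eqref{eq-toep} is thus $\sum_k\max\{-k_2,0\}\,c_k$. Exchanging $A$ and $A'$ replaces $c_k$ by $c_{-k}$. Hence $\tau([u,u'])=\sum_kk_2\,c_k$, which is the claim.

\head{Functions of $\Kh$.} Let $\phi$ be smooth. By Jackson's theorem there are polynomials $p_k$ of degree at most $k$ which approximate $\phi$ uniformly on $[-\|K\|,\|K\|]$ with error $\Oo(k^{-N})$ for every $N$. The $(n,m)$ matrix elements of $p_k(K)$ and $p_k(\Kh)$ vanish if $|n-m|>k\rho$, and they agree if $n_2\geq k\rho$. It follows that $\phi(K)$ is local and that $\phi(\Kh)$ lies in the above algebra, with symbol $\phi(K)$. In particular, $\phi(\Kh)$ is an edge operator for $\phi\in C_c^\infty(\Delta)$.

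If an edge operator $B$ commutes with $\Kh$, then
\begin{equation}
\label{eq-chain}
\Th\bigl(B\,\nabla_1\phi(\Kh)\bigr)\;=\;\Th\bigl(B\,\phi'(\Kh)\,\nabla_1\Kh\bigr)\;.
\end{equation}
For $\phi(x)=e^{\imath tx}$ this follows from Duhamel's formula and cyclicity. The general case follows by Fourier transform, after cutting $\phi$ off outside $[-\|K\|,\|K\|]$.

\head{Independence of $g$.} Let $h\in C_c^\infty(\Delta)$, and choose $\phi\in C_c^\infty(\Delta)$ with $h\phi=h$. The Leibniz rule, cyclicity and \eqref{eq-chain} give
$$
0\;=\;\Th\bigl(\nabla_1(h(\Kh)\phi(\Kh))\bigr)\;=\;\Th\bigl((h\phi'+\phi h')(\Kh)\,\nabla_1\Kh\bigr)\;=\;\Th\bigl(h'(\Kh)\,\nabla_1\Kh\bigr)\;.
$$
Any two admissible $g$ differ by such an $h'$, so it suffices to treat one of them.

\head{Evaluation.} Let $f$ be smooth, equal to $1$ below $\Delta$ and to $0$ above $\Delta$, with $f'\in C_c^\infty(\Delta)$. Take $g=-6(f-f^2)f'$, which has integral $1$. The operator $F=f(\Kh)$ has symbol $P$, and $F-F^2$ is an edge operator. By \eqref{eq-chain},
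$$
\Th\bigl(g(\Kh)\,\nabla_1\Kh\bigr)\;=\;-6\,\Th\bigl((F-F^2)\,\nabla_1F\bigr)\;.
$$
Multiplying out shows
$$
6\,(F-F^2)\,\nabla_1F\;=\;\nabla_1(3F^2-2F^3)+[3F-2F^2,\nabla_1F]-2\,[F,F\,\nabla_1F]\;.
$$
Apply $\tau$. Using \eqref{eq-tau}, then $(\nabla_2P)(1-P)=P\,\nabla_2P$ and the cyclicity of $\Tt$, one obtains
$$
\Th\bigl(g(\Kh)\,\nabla_1\Kh\bigr)\;=\;\imath\,\Tt\bigl((\nabla_2P)(1-2P)\,\nabla_1P\bigr)\;=\;-\imath\,\Tt\bigl(P\,[\nabla_1P,\nabla_2P]\bigr)\;=\;\frac{\Ch(P)}{2\pi}\;.
$$
This proves the Proposition.
\qed

\end{document}
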